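# On Graviton Exchange in Five-Dimensional SCFTs with Eight Supercharges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the graviton exchange contribution to four-point functions of half-BPS flavor operators in the five-dimensional Seiberg theories at large $N$. For the flavor current multiplet this is the term of order $N^{-5/2}$, the leading correction to gluon exchange. It involves an infinite tower of long multiplets in the warped $AdS_6$ background. We show that the superconformal Ward identity determines the Mellin amplitude from its spin-2 part, and we sum the tower into one Barnes integral. The result holds for all weights with $k_4=k_1+k_2+k_3-4$, and it gives the couplings of two gluon modes of arbitrary weight to any graviton multiplet. In E-string theory the same formulas reproduce the known couplings and extend the known correlators.

## 1 Introduction

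Four-point functions of holographic CFTs are scattering amplitudes in AdS. With enough supersymmetry they can often be found in Mellin space from symmetry and analyticity, with little use of the bulk Lagrangian [1,2]. Zhou [3] applied this approach to theories with eight supercharges. He computed the flavor current correlators of the Seiberg theories and of E-string theory in matter-coupled gauged supergravity. The answer has two pieces, which describe the exchange of the flavor current multiplet and of the stress tensor multiplet.

The first piece is now well understood. It is gluon exchange on a brane filling $AdS_{d+1}\times S^3$, and it is known for all Kaluza–Klein weights [4]. The second piece is only part of the gravitational answer. The brane sources an infinite tower of long graviton multiplets, which are absent from gauged supergravity but contribute at the same order as the stress tensor. Chester, Mouland and van Muiden computed this tower in $d=4$ [5] and, with Virally, in $d=3,6$ [6]. They obtained the cubic couplings from the scalar fluctuations of the background and used them to construct the correlators $\langle 22pp\rangle$. They left $d=5$ open, because the warping makes those couplings much harder to compute. The gluon loop in $d=5$, of order $N^{-3}$, was recently found in [7]. As far as we know, the larger term of order $N^{-5/2}$ has remained incomplete.

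In this paper we compute that term. We avoid the scalar fluctuations by working with the spin-2 member of each multiplet. In any warped background this field obeys a scalar wave equation [8], which was solved for the present background in [9]. It couples to the brane only through the brane stress tensor. We then show that the Ward identity fixes the rest of the amplitude. The results are:

- the graviton exchange amplitude for all weights $k_4=k_1+k_2+k_3-4$, given by (3.8) and (4.14);
- the OPE coefficients of two gluon modes of any weights with any graviton multiplet, given by (4.4) and (4.15);
- the mean square anomalous dimension (4.18) of the lowest flavor-singlet long multiplets.

The three-parameter family of weights contains $\langle 22pp\rangle$, so the first result also extends [6] in six dimensions.

The derivation uses the standard assumptions of the holographic bootstrap, which we list in Section 4.1.2. Given those assumptions, we prove existence and uniqueness of the amplitude. We do not treat correlators of higher extremality, where further half-BPS bulk multiplets are exchanged.

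Section 2 fixes the kinematics, and Section 3 puts the Ward identity in a form that can be solved directly. Section 4 treats the Seiberg theories. Section 5 treats E-string theory and compares with [6].

## 2 Superconformal Kinematics

Let $\epsilon=(d-2)/2$, with $d=5$ or $6$. The gluon modes are dual to half-BPS scalars $\mathcal O_k^I(x,t,\bar t)$ with $k\ge2$ and dimension $\epsilon k$ [4]. The index $I$ is in the adjoint of the flavor group $G$, which we take to be simple. The spins under $SU(2)_L\times SU(2)_R$ are $(\frac k2-1,\frac k2)$, and they are carried by the polarizations $\bar t$ and $t$. The operator $\mathcal O_2$ is the moment map. Two-point functions are normalized to $\delta^{IJ}t_{12}^k\bar t_{12}^{\,k-2}/x_{12}^{2\epsilon k}$.

Write $\Delta_i=\epsilon k_i$, $\Delta_{ij}=\Delta_i-\Delta_j$ and $\kappa_i=k_i-2$. We consider the next-to-next-to-extremal weights $\kappa_4=\kappa_1+\kappa_2+\kappa_3$, for which

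$$
\langle \mathcal O_{k_1}\mathcal O_{k_2}\mathcal O_{k_3}\mathcal O_{k_4}\rangle=\left(\frac{t_{12}t_{34}}{x_{12}^{2\epsilon}x_{34}^{2\epsilon}}\right)^{2}\prod_{i=1}^3\left(\frac{t_{i4}\bar t_{i4}}{x_{i4}^{2\epsilon}}\right)^{\kappa_i}\mathcal G(U,V;\alpha). \tag{2.1}
$$

Flavor indices are suppressed. The cross ratios are

$$
U=\frac{x_{12}^2x_{34}^2}{x_{13}^2x_{24}^2}=\chi\chi',\qquad V=\frac{x_{14}^2x_{23}^2}{x_{13}^2x_{24}^2}=(1-\chi)(1-\chi'),\qquad \alpha=\frac{t_{13}t_{24}}{t_{12}t_{34}} .
$$

The function $\mathcal G$ is quadratic in $\alpha$. Each independent flavor structure obeys the Ward identity [10]

$$
(\chi\partial_\chi-\epsilon\alpha\partial_\alpha)\,\mathcal G\,\big|_{\alpha=1/\chi}=0, \tag{2.2}
$$

and the same identity with $\chi'$ in place of $\chi$.

Set $l=\kappa_1+\kappa_2$. Operators exchanged in the s-channel have $SU(2)_L$ spin $l/2$. Their R-spin is $l/2+j$ with $j=0,1,2$, which corresponds to a polynomial of degree $j$ in $\alpha$. They belong to the half-BPS multiplets $\mathcal D[l]$, $\mathcal D[l+2]$, $\mathcal D[l+4]$, the semishort multiplets $\mathcal B[l]$, $\mathcal B[l+2]$, or the long multiplets $\mathcal L[l]$ [6,11]. By unitarity, all of these except $\mathcal D[l]$ have twist at least $\epsilon(l+2)$.

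## 3 The Superconformal Ward Identity in Mellin Space

Define

$$
p_a=\epsilon\kappa_3,\quad p_b=\epsilon\kappa_1,\quad p_c=\epsilon\kappa_2,\qquad P=p_b+p_c=\epsilon l,\quad Q=p_b-p_c .
$$

We use three Mellin variables with $a+b+c=2\epsilon$ and write

$$
\mathcal G=\int\frac{da\,db}{(2\pi i)^2}\,U^{2\epsilon-a}V^{-b}\,\mathcal M\;\Gamma(a)\Gamma(a+p_a)\Gamma(b)\Gamma(b+p_b)\Gamma(c)\Gamma(c+p_c). \tag{3.1}
$$

The usual variable $s$, whose poles sit at the exchanged twists, is $s=\Delta_1+\Delta_2-2a$. We decompose the amplitude as

$$
\mathcal M=\alpha(\alpha-1)M_a+\alpha M_b+(1-\alpha)M_c . \tag{3.2}
$$

As in [2,3], identities between Mellin integrals are imposed on the analytically continued integrands.

Insert (3.1) into (2.2) and multiply by $\chi^2(1-\chi)$. The result is $W(\chi)=0$, where

$$
\begin{aligned}
W(z)={}&(1-z)\big[(c-\epsilon)(1-z)+b-\epsilon\big]M_a+z\big[(c-\epsilon)(1-z)+b\big]M_b\\
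&-z(1-z)\big[c(1-z)+b-\epsilon\big]M_c .
\end{aligned}
$$

Here each coefficient of a power of $z$ stands for its integral (3.1), which is a function of $U$ and $V$. The cubic $W$ vanishes at both $\chi$ and $\chi'$. It is therefore divisible by $(z-\chi)(z-\chi')$:

$$
W(z)=\big[(1-z)U+zV-z(1-z)\big]\big[zL_b-(1-z)L_a\big].
$$

Define $L_c=-L_a-L_b$. Comparing the two sides at $z=0,1,\infty$ gives $aM_a=UL_a$, $bM_b=VL_b$ and $cM_c=L_c$. Given these, the comparison at $z=\frac12$ becomes

$$
U(L_c-L_b)+V(L_a-L_c)+(L_b-L_a)+(b-c)M_a+(c-a)M_b+(a-b)M_c=0 .
$$

Now represent each $L$ by an integral of the form (3.1), but with $a+b+c=2\epsilon+1$. Multiplication by $U$ then acts as $L\mapsto a(a+p_a)L(a+1,b,c)$. Multiplication by $V$ and by $1$ act by the two cyclic images of this rule. The Ward identity is thus equivalent to

$$
M_a=(a+p_a)L_a(a+1,b,c)\ \text{ and cyclic},\qquad L_a+L_b+L_c=0, \tag{3.3}
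$$

$$
\sum_{\rm cyclic}(a+p_a)\Big[a\,(L_c-L_b)(a+1,b,c)+(b-c)\,L_a(a+1,b,c)\Big]=0 . \tag{3.4}
$$

To describe an s-channel exchange, take three functions $H,\varphi,\xi$ of $a$ alone and set

$$
L_a=(a-1)H+\varphi,\qquad L_b=(b-\epsilon)H+\varphi_+,\qquad L_c=(c-\epsilon)H+\varphi_-, \tag{3.5}
$$

with $\varphi_\pm=-\frac12\varphi\pm\xi$. These add up to zero. The three terms of (3.4) are

$$
\begin{aligned}
&(a+p_a)\big[(b-c)\varphi(a+1)-2a\,\xi(a+1)\big],\\
&2(b+p_b)\big[(\epsilon-1)(\epsilon-c)H+b\varphi+(\epsilon-a)\varphi_+\big],\\
-&2(c+p_c)\big[(\epsilon-1)(\epsilon-b)H+c\varphi+(\epsilon-a)\varphi_-\big].
\end{aligned}
$$

Their sum is linear in $b-c$. Its two coefficients give

$$
(a+p_a)\varphi(a+1)+(3\epsilon+P-a)\varphi(a)+(\epsilon-1)(2\epsilon+P)H(a)=0, \tag{3.6}
$$

$$
-2a(a+p_a)\xi(a+1)+2(\epsilon-a)(2\epsilon+P-a)\xi(a)+Q\big[(\epsilon-1)aH(a)+\epsilon\varphi(a)\big]=0 . \tag{3.7}
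$$

For any function $F(a)$, both equations are solved by $\varphi=-(\epsilon-1)(2\epsilon+P)F$, $\xi=\frac12(\epsilon-1)QF$ and the $H$ given below. We obtain the following solution of the Ward identity:

$$
\boxed{\begin{aligned}
H(a)&=(a+p_a)F(a+1)+(3\epsilon+P-a)F(a),\\
M_a&=(a+p_a)\big[aH(a+1)-(\epsilon-1)(2\epsilon+P)F(a+1)\big],\\
M_b&=(b+p_b)\big[(b+1-\epsilon)H(a)+(\epsilon-1)(\epsilon+p_b)F(a)\big],\\
M_c&=(c+p_c)\big[(c+1-\epsilon)H(a)+(\epsilon-1)(\epsilon+p_c)F(a)\big].
\end{aligned}} \tag{3.8}
$$

The function $F$ plays the role of the reduced Mellin amplitude of [6]; see also the reduced blocks of [11]. The property we need is that $H(a)$ is the coefficient of $b^2$ in $\mathcal M$ at fixed $a$. It is therefore determined by spin-2 exchange.

## 4 Four-Point Functions of the Seiberg Theories

The rank-$N$ Seiberg theory has flavor group $G=E_{N_f+1}$ [12]. Its dual is the massive IIA solution [13], whose string frame metric and dilaton are

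$$
ds^2\propto(\sin\theta)^{-1/3}\Big[ds^2_{AdS_6}+\epsilon^{-2}\big(d\theta^2+\cos^2\theta\,ds^2_{S^3}\big)\Big],\qquad e^\phi\propto(\sin\theta)^{-5/6},
$$

with $\epsilon=3/2$. The gluons live on the O8/D8 wall at $\theta=0$. The warp factors cancel in the Yang–Mills action on the wall. The flavor central charge scales as $C_J\sim N^{3/2}$, and [14]

$$
C_T=\frac{1152\sqrt2}{\pi\sqrt{8-N_f}}\,N^{5/2}
$$

at leading order. A free scalar has $C_T=d/(d-1)$ in this convention.

Bulk fields are $G$-singlets. Their s-channel exchange therefore has the flavor structure $\delta^{I_1I_2}\delta^{I_3I_4}$, and from now on $\mathcal M$ denotes its coefficient. The other two channels follow by permuting the operators $1,2,3$ in (2.1). We keep $\epsilon$ general and write $\beta=1/\epsilon$, so that the formulas also apply in Section 5.

### 4.1 The Method

#### 4.1.1 The Spin-2 Modes and Their Couplings

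Consider a transverse traceless fluctuation $h_{\mu\nu}(x)\psi(\theta)$ of the AdS metric, multiplied by a scalar harmonic of level $l$ on $S^3$. It decouples from all other fields [8] and obeys [9]

$$
-\epsilon^2\left[\frac1{\mathsf m}\,\partial_\theta\,\mathsf m\,\partial_\theta-\frac{l(l+2)}{\cos^2\theta}\right]\psi=\Delta(\Delta-d)\,\psi,\qquad \mathsf m=\sin^{2\beta-1}\theta\,\cos^3\theta .
$$

The kinetic term is weighted by $\mathsf m\,d\theta$. The boundary condition that admits the massless graviton is the Neumann condition, called branch A in [9]. The second branch found there vanishes on the wall. The Neumann modes are

$$
\psi_{n,l}\propto\cos^l\theta\;{}_2F_1(-n,n+l+1+\beta;\beta;\sin^2\theta),\qquad \Delta=d+\epsilon(2n+l),\qquad n\ge0 . \tag{4.1}
$$

The superprimary of the corresponding multiplet is a scalar of dimension $\Delta-2$. The multiplet is semishort for $n=0$ and long otherwise.

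Normalize $\mathsf m\,d\theta$ to have total mass one, and give each mode unit norm. The standard norm of the Jacobi polynomials then gives

$$
w_{n,l}\equiv\psi_{n,l}(0)^2=\frac{(2n+l+1+\beta)\,\Gamma(n+\beta)\,\Gamma(n+l+1+\beta)}{\Gamma(\beta)\,\Gamma(\beta+2)\,n!\,(n+l+1)!},\qquad w_{0,0}=1 . \tag{4.2}
$$

The operator $\mathcal O_k$ is dual to a vector harmonic of the gauge field $A_m$ on $S^3$ [4]. The Wess–Zumino term on the wall does not involve the metric. Hence the only cubic coupling to a traceless $h_{\mu\nu}$ is $\psi(0)\,h^{\mu\nu}\partial_\mu A_m\partial_\nu A^m$.

The scalar product of two vector harmonics is proportional to $t_{12}^2(Z_1\cdot\Omega)^{\kappa_1}(Z_2\cdot\Omega)^{\kappa_2}$, where $Z_i=t_i\bar t_i$ is null and $\Omega\in S^3$. The average over $S^3$ of $2\Sigma$ linear functions is the sum over their pairings, divided by $2^\Sigma(\Sigma+1)!$. The overlap of unit-normalized harmonics is therefore

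$$
Y_{12}=\frac{\sqrt{(\kappa_1+1)(\kappa_2+1)(l+1)}\;\kappa_1!\,\kappa_2!\,l!}{(\Sigma+1)!\,(\Sigma-\kappa_1)!\,(\Sigma-\kappa_2)!\,(\Sigma-l)!},\qquad \Sigma=\frac{\kappa_1+\kappa_2+l}{2}, \tag{4.3}
$$

times the obvious monomial in the polarizations. This holds for any $l$ allowed by the triangle rule.

The scalar–scalar–spin-2 Witten diagram was evaluated in [15]. With $\eta_i^2=\Gamma(\Delta_i)\Gamma(\Delta_i-\epsilon)$, it gives the OPE coefficient of the spin-2 operator as

$$
\begin{aligned}
f_{12}={}&Y_{12}\sqrt{\frac{K\,w_{n,l}}{C_T}\,\frac{(\Delta+1)\Gamma(\Delta-1)}{\Gamma(\Delta-\epsilon)}}\\
&\times\frac{\Gamma\big(\frac{\Delta_1+\Delta_2-\Delta}2+1\big)\,\Gamma\big(\frac{\Delta_1+\Delta_2+\Delta}2-\epsilon\big)\,\Gamma\big(1+\frac{\Delta\pm\Delta_{12}}2\big)}{\eta_1\eta_2\,\Gamma(\Delta+2)} .
\end{aligned} \tag{4.4}
$$

A $\pm$ inside a Gamma function denotes the product over both signs. Spin-2 blocks are normalized to $U^{\Delta/2-1}(1-V)^2$.

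The constant $K$ depends only on $d$, because all modes have the same kinetic normalization. For $n=l=0$ the stress tensor Ward identity requires $f_{11}^2=d^2\Delta_1^2/[4(d-1)^2C_T]$. This fixes

$$
K=\frac{2\,\Gamma(d+2)}{(d-1)\,\Gamma(d/2)^3}.
$$

We return to the correlator (2.1), where only $l=\kappa_1+\kappa_2$ contributes. A spin-2 primary produces poles at $a=a_m\equiv a_0-m$, with $m\geq0$ and $a_0=\frac{\Delta_1+\Delta_2-\Delta}{2}+1=\epsilon(1-n)$. The residues are [16]

$$
\frac{f_{12}f_{34}\,\Delta(\Delta-1)\,\Gamma(\Delta+2)}{\Gamma\big(1+\frac{\Delta\pm\Delta_{12}}2\big)\Gamma\big(1+\frac{\Delta\pm\Delta_{34}}2\big)}\;\frac{b^2+O(b)}{m!\,(\Delta-\epsilon)_m\,\Gamma(a_m)\Gamma(a_m+p_a)} . \tag{4.5}
$$

Introduce

$$
\sigma=\frac{3\epsilon+P+1}{2},\qquad \omega=2\sigma+p_a-1=\epsilon(k_4+1),\qquad y=\frac\Delta2-\frac d4,
$$

so that $a_0=\sigma-y$. Substituting (4.4) into (4.5), the coefficient of $b^2$ becomes $\mathcal N\,w_{n,l}\,r_m$, where

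$$
r_m=\frac{\Gamma(y+\sigma)\,\Gamma(y+\sigma+p_a)}{\Gamma(\omega)}\,\frac{(1-a_0)_m(1-a_0-p_a)_m}{m!\,\Gamma(2y+1+m)}, \tag{4.6}
$$

$$
\mathcal N=\frac{K\,\Gamma(\omega)}{C_T\,\eta_1\eta_2\eta_3\eta_4}\sqrt{\frac{(k_1-1)(k_2-1)(k_3-1)}{k_4-1}} . \tag{4.7}
$$

These residues remain finite at extremal values of $\Delta$, where (4.4) has poles.

#### 4.1.2 The Ansatz

We impose four conditions on $\mathcal M$.

**(i)** Its only singularities are simple poles in $a$, located at $a\le\epsilon$, with residues of degree at most two in $b$.

This is the structure of tree-level exchange of fields with spin at most two. The bound $a\le\epsilon$ is the twist bound of Section 2. The multiplet $\mathcal D[l]$ is absent, since its dimension is $\Delta_4-\Delta_3$ and extremal couplings among single-particle half-BPS operators vanish.

**(ii)** The $b^2$ terms of the residues are those of the modes (4.1), namely $\mathcal N w_{n,l}r_m$.

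**(iii)** No scalar of dimension $\epsilon(l+2)$ and R-spin $l/2+1$ is exchanged.

Such a scalar would be a $G$-neutral half-BPS primary with $j_R=j_L+1$. Single-particle half-BPS operators are the generators of the chiral ring of the $N$-instanton moduli space. The $G$-neutral generators all have $j_R=j_L$ [17].

**(iv)** The amplitude is polynomially bounded away from its poles. It is $o(\Lambda^2)$ when $(a,b)\to\Lambda(a,b)$ along generic complex rays.

The growth condition comes from the existence of a flat space limit [18]. The nine-dimensional gauge coupling defines a length $\ell$, with $(L_{\rm AdS}/\ell)^5\sim N^{3/2}$. A term growing like $\Lambda^r$ must then be suppressed at least by $(\ell/L_{\rm AdS})^{5+2r}$. At order $N^{-5/2}$ this requires $r\le5/3$. A quadratic contact term can first appear at order $N^{-27/10}$.

#### 4.1.3 Solving the Ward Identities

We now show that exactly one solution of the Ward identity satisfies (i)–(iv).

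**Construction.** Define

$$
S_{u,v}(y;e)=\sum_{m\ge0}\frac{\varrho_m}{e+y+m},\qquad \varrho_m=\frac{\Gamma(u+y)\Gamma(v+y)}{\Gamma(u+v)}\,\frac{(1-u+y)_m(1-v+y)_m}{m!\,\Gamma(2y+1+m)} . \tag{4.8}
$$

For the mode $(n,l)$, set

$$
F_n(a)=S_{\sigma-1,\,\sigma+p_a}(y;a-\sigma)=\sum_m\frac{R_m}{a-a_m},\qquad H_n(a)=\omega\,S_{\sigma,\,\sigma+p_a}(y;a-\sigma)=\sum_m\frac{r_m}{a-a_m}.
$$

These two functions are related as in the first line of (3.8). To see this, expand $(a+p_a)F_n(a+1)+(2\sigma-1-a)F_n(a)$ in partial fractions. The constants cancel term by term, and the rearrangement is allowed because $R_m=O(m^{-\omega})$. The residue at $a_m$ is

$$
(a_m+p_a)R_{m-1}+(2\sigma-1-a_m)R_m .
$$

After removing a common factor, its equality with $r_m$ is the identity

$$
-m(2y+m)+(y+m+\sigma-1)(y+m-\sigma+1)=(y+\sigma-1)(y-\sigma+1).
$$

Our candidate solution is (3.8) with

$$
F(a)=\mathcal N\sum_{n\ge0}w_{n,l}\,F_n(a). \tag{4.9}
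$$

Provided the sum converges, it satisfies (i) and (ii).

**Convergence and growth.** Gauss's theorem gives $\sum_m\varrho_m=1/(u+v-1)$. For $y>\max(u,v)$ the $\varrho_m$ are positive. Shifting the summation index and applying Gauss's theorem again gives

$$
\sum_m\frac{\varrho_m}{m+1}\le\frac1{(y-u)(y-v)} .
$$

It follows that $|S_{u,v}|\le C\min(|e|^{-1},y^{-2})$ for large $y$, in any sector $|\arg e|\le\pi-\delta$. For arbitrary $e$, the bound $C/y^2$ holds once $y$ is also larger than $2|e|$.

At large $n$ we have $y\sim\epsilon n$ and $w_{n,l}=O(n^{2\beta-1})$. Since $\beta<1$, the sum (4.9) converges, and it is polynomially bounded away from its poles. Splitting the sum at $n\sim|a|^{1/2}$ shows that $F$ and $H$ are $O(|a|^{\beta-1})$ in the sector. Hence $\mathcal M=O(\Lambda^{1+\beta})$, and (iv) holds.

**The leading pole.** At $a=a_0$ we have $b+c=q$, with $q=\epsilon(n+1)$, and $R_0=r_0/(q+\epsilon+P)$. The amplitude built from $F_n$ has residue $\alpha\rho_b+(1-\alpha)\rho_c$ there, where

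$$
\rho_b=r_0\,(b+p_b)\left[b+1-\epsilon+\frac{(\epsilon-1)(\epsilon+p_b)}{q+\epsilon+P}\right],
$$

and $\rho_c$ is obtained by exchanging $b\leftrightarrow c$ and $p_b\leftrightarrow p_c$.

The scalar part of a leading residue is found by setting $V=1$. This amounts to the integral

$$
\langle\,\cdot\,\rangle=\int\frac{db}{2\pi i}\,\Gamma(b)\Gamma(b+p_b)\Gamma(c)\Gamma(c+p_c)\,(\,\cdot\,).
$$

Barnes's first lemma gives $\langle1\rangle=\Gamma(q)\Gamma(q+p_b)\Gamma(q+p_c)\Gamma(q+P)/\Gamma(2q+P)$, and

$$
\frac{\langle b+p_b\rangle}{\langle1\rangle}=\frac{(q+p_b)(q+P)}{2q+P},\qquad \frac{\langle b(b+p_b)\rangle}{\langle1\rangle}=\frac{q(q+p_b)(q+p_c)(q+P)}{(2q+P)(2q+P+1)} .
$$

Combining these,

$$
\langle\rho_b\rangle=\langle\rho_c\rangle=r_0\,\frac{\Gamma(q)\,\Gamma(q+p_b+1)\,\Gamma(q+p_c+1)\,\Gamma(q+P+2)}{\Gamma(2q+P+2)}\,\frac{q+1-\epsilon}{q+P+\epsilon}. \tag{4.10}
$$

The scalar part is independent of $\alpha$, so it has R-spin $l/2$. Only $n=0$ has a pole at $a=\epsilon$, and therefore (iii) holds.

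**Uniqueness.** Let $\delta\mathcal M$ be the difference of two solutions. By (ii), its residues have degree at most one in $b$.

At a pole $a=a_*$, the residue of $\delta L_b$ is a linear function of $b$ divided by $b-1+p_b$. The residue of $\delta L_c$ is a linear function divided by $c-1+p_c$. By (3.3), their sum is a polynomial in $b$. The two denominators vanish at the same point only if $a_*=2\epsilon+P-1$. This value exceeds $\epsilon$ and is excluded by (i). Each residue is therefore a polynomial, and hence a constant.

The singular part of $\delta\mathcal M$ thus has the form (3.5) with $H=0$. The residues of $\varphi$ and $\xi$ obey (3.6) and (3.7).

By (3.6), the rightmost pole of $\varphi$ would have to be at $a=3\epsilon+P$. This violates (i), so $\varphi$ has no poles. By (3.7), the rightmost pole of $\xi$ would then be at $a=2\epsilon+P$ or at $a=\epsilon$. The first value again violates (i). At $a=\epsilon$ the residue of $\delta\mathcal M$ is proportional to $\alpha(\epsilon+P)-(c+p_c)$. This contains a scalar of R-spin $l/2+1$ and violates (iii).

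So $\delta\mathcal M$ has no poles. By (iv) it is a polynomial of degree at most one. The relation $\delta L_a+\delta L_b+\delta L_c=0$ forces each $\delta M$ to be divisible by its linear factor in (3.3), so the $\delta L$ are constants. For constants, (3.6) reads $\omega\varphi=0$. Then (3.7) reads $[\epsilon(2\epsilon+P)-\omega a]\,\xi=0$. Hence $\delta\mathcal M=0$.

### 4.2 Results

#### 4.2.1 The Summed Amplitude

The function (4.8) is the Mellin amplitude of a scalar exchange diagram. For $u,v>0$ and ${\rm Re}\,e>0$ it has the spectral representation [18]

$$
S_{u,v}(y;e)=\int_{-\infty}^{\infty}\frac{d\nu}{4\pi}\,\frac{\Gamma(u\pm i\nu)\,\Gamma(v\pm i\nu)\,\Gamma(e\pm i\nu)}{\Gamma(u+v)\,\Gamma(u+e)\,\Gamma(v+e)\,\Gamma(\pm2i\nu)}\;\frac1{\nu^2+y^2}. \tag{4.11}
$$

The mode number enters only through the last factor, with $y=\epsilon(n+\mu)$ and $\mu=(l+1+\beta)/2$. The sum over $n$ is therefore the spin-2 Green function with both points on the wall,

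$$
g_l(\nu)=\sum_{n\ge0}\frac{w_{n,l}}{\nu^2+\epsilon^2(n+\mu)^2}. \tag{4.12}
$$

It has the closed form

$$
g_l(\nu)=\frac{\beta^2\,\Gamma(1-\beta)}{\Gamma(\beta+2)}\,\frac{\Gamma(\mu\pm i\beta\nu)}{\Gamma(\mu+1-\beta\pm i\beta\nu)} . \tag{4.13}
$$

Indeed, (4.12) and (4.13) are even in $\nu$, have the same residues by (4.2), and decay at infinity away from their poles.

For real $e>0$ the integrand of (4.11) is positive, so the sum and the integral can be interchanged. We obtain

$$
\boxed{F(a)=\frac{\mathcal N}{\Gamma(\omega)\Gamma(a-1)\Gamma(a+p_a)}\int_{-\infty}^\infty\frac{d\nu}{4\pi}\,\frac{\Gamma(\sigma-1\pm i\nu)\,\Gamma(\sigma+p_a\pm i\nu)\,\Gamma(a-\sigma\pm i\nu)}{\Gamma(\pm2i\nu)}\;g_l(\nu)} \tag{4.14}
$$

for ${\rm Re}\,a>\sigma$. The series (4.9) provides the analytic continuation. Equations (3.8), (4.7), (4.13) and (4.14) give the complete graviton exchange amplitude.

At large positive $a$, Stirling's formula turns the weight in (4.14) into $2\nu^{2\omega-1}e^{-\nu^2/a}d\nu/(a^\omega\Gamma(\omega))$ on $\nu>0$. Thus

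$$
F(a)\sim\mathcal N\,\frac{\beta^{2\beta}\,\Gamma(1-\beta)\,\Gamma(\omega+\beta-1)}{\Gamma(\beta+2)\,\Gamma(\omega)}\;a^{\beta-1}.
$$

In five dimensions this corresponds to a flat space amplitude proportional to $tu\,(-s)^{-1/3}$. The growth exponent $5/3$ is exactly the one that the power counting of Section 4.1.2 assigns to order $N^{-5/2}$. This is a check, because the uniqueness argument used only that the exponent is less than two.

#### 4.2.2 OPE Coefficients

The part of the uniqueness argument that concerns residues applies to each multiplet separately. Hence $F_n$ describes the exchange of the multiplet $(n,l)$. By (4.10), its superprimary has OPE coefficients

$$
\lambda_{12}\lambda_{34}=\mathcal N\,w_{n,l}\,\Gamma(a_0)\Gamma(a_0+p_a)\,\langle\rho_b\rangle .
$$

Divide this by the product $f_{12}f_{34}$ given by (4.5) at $m=0$, and use $\Delta=2q+P+2$. The ratio factorizes between the two vertices. Up to an overall sign for each multiplet,

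$$
\lambda_{12}=\frac{4\Delta\sqrt{(\Delta^2-1)\,\zeta}}{\Delta^2-\Delta_{12}^2}\;f_{12},\qquad \zeta=\frac{(n+\beta)(n+l+1+\beta)}{(n+1)(n+l+2)} . \tag{4.15}
$$

So far we have taken $\kappa_1+\kappa_2=l$, which already covers every allowed value of $k_1-k_2$. The superspace three-point function of two half-BPS multiplets with a third multiplet has a unique structure [19]. Raising both $k_1$ and $k_2$ by one multiplies that structure by a free superpropagator, so $\lambda_{12}/f_{12}$ is unchanged. Equations (4.4) and (4.15) therefore hold for all weights.

When $(\Delta_1+\Delta_2-\Delta)/2+1$ is a non-positive integer, the coupling is extremal and the pole in (4.4) signals operator mixing [5]. In five dimensions this happens only for alternate values of $n$.

#### 4.2.3 The Flavor Current Multiplet

For $k_i=2$ and $d=5$ we have $a=3-s/2$, $b=3-t/2$ and $c=3-u/2$. The constants are $\sigma=11/4$, $\omega=9/2$ and $\mathcal N=5600/(\pi^2C_T)$. The amplitude is

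$$
\begin{aligned}
\mathcal M={}&\alpha(\alpha-1)\,a\big[aH(a+1)-\tfrac32F(a+1)\big]\\
&+\alpha\,b\big[(b-\tfrac12)H(a)+\tfrac34F(a)\big]+(1-\alpha)\,c\big[(c-\tfrac12)H(a)+\tfrac34F(a)\big],
\end{aligned} \tag{4.16}
$$

where $H(a)=aF(a+1)+(\frac92-a)F(a)$ and

$$
F(a)=\frac{2\,\Gamma(\frac13)\,\mathcal N}{5\,\Gamma(\frac23)\Gamma(\frac92)\Gamma(a-1)\Gamma(a)}\int_{-\infty}^\infty\frac{d\nu}{4\pi}\left|\frac{\Gamma(\frac74+i\nu)\Gamma(\frac{11}4+i\nu)\Gamma(\frac56+\frac{2i\nu}3)}{\Gamma(2i\nu)\,\Gamma(\frac76+\frac{2i\nu}3)}\right|^2\Gamma\big(a-\tfrac{11}4\pm i\nu\big). \tag{4.17}
$$

Adding the crossed channels and the gluon exchange of [3], with the exact value of $C_J$, gives the connected correlator through order $N^{-5/2}$.

The $n=0$ term should be the stress tensor contribution of [3]. For this term $L_a$ has no poles and tends to $\mathcal N$, so $M_a=\mathcal Na$. For $G=E_1$ this equals $175\,a/(18\pi N^{5/2})$. In [3], the $\alpha^2$ coefficient of $\delta^{I_1I_2}\delta^{I_3I_4}$ is read off from $\frac13(\mathcal M^{\mathbf 1}_{\rm con}-\mathcal M^{\mathbf 5}_{\rm con})$. It equals $\frac{35\pi}{288}\lambda_S(s-6)$ with $\lambda_S=-40/(\pi^2N^{5/2})$. The two expressions agree.

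The terms with $n\ge1$ are long multiplets of dimension $3+3n$. For even $n$ they have finite OPE coefficients. Equation (4.15) gives $\lambda^2=30/C_T$ for the stress tensor multiplet, and $\lambda^2=980000/(351\,C_T)$ for the long multiplet of dimension 9. Both multiply $\delta^{I_1I_2}\delta^{I_3I_4}$.

The mode $n=1$ has dimension 6 and is degenerate with the double-trace singlet $\mathcal O_2\mathcal O_2$. Its pole at $a=0$ combines with $\Gamma(a)^2$ into a triple pole. Here $w_{1,0}=11/9$ and $r_0=9/11$. Equation (4.10) then gives, at $V=1$,

$$
\mathcal G\supset\tfrac{2}{21}\,\mathcal N\,U^3\log^2U .
$$

The disconnected correlator is proportional to $\alpha^2U^3$ and $(\alpha-1)^2U^3/V^3$ in the two crossed flavor structures. Its projection on flavor and R-symmetry singlets is $2U^3/(3\dim G)$ at $V=1$. The $\log^2U$ term must equal this projection times $\frac18\langle\gamma^2\rangle\log^2U$, where the anomalous dimensions $\gamma$ are averaged with squared OPE coefficients. Therefore

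$$
\langle\gamma^2\rangle=\frac{6400\,\dim G}{\pi^2\,C_T} \tag{4.18}
$$

at leading order.

The mean $\langle\gamma\rangle$ is only $O(N^{-3/2})$, so (4.18) is also the variance. It follows that there are two singlet long multiplets near dimension 6 whose dimensions differ by at least $\frac{160}{\pi}\sqrt{\dim G/C_T}$, to leading order. This splitting is of order $N^{-5/4}$ or larger. It dominates the shift caused by gluon exchange, and it is absent in gauged supergravity. The individual dimensions also depend on the mass shift of the single-particle state, which we have not computed.

## 5 Four-Point Functions of E-String Theory

The dual of E-string theory is $AdS_7\times S^4/\mathbb Z_2$, with $E_8$ gluons on the equator and $C_T=1344N^3$ at leading order [6]. The spin-2 equation is that of Section 4.1.1 with $\epsilon=2$ and $\beta=1/2$. The flat space argument now bounds the growth at order $N^{-3}$ by $\Lambda^{3/2}$, so conditions (i)–(iv) hold again.

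The graviton exchange amplitude for all $k_4=k_1+k_2+k_3-4$ is therefore given by (3.8) and (4.14), with

$$
K=252,\qquad g_l(\nu)=\frac13\,\frac{\Gamma\big(\frac l2+\frac34\pm\frac{i\nu}2\big)}{\Gamma\big(\frac l2+\frac54\pm\frac{i\nu}2\big)} .
$$

Its flat space limit is proportional to $tu\,(-s)^{-1/2}$. This is the behavior expected from integrating the graviton propagator over one transverse momentum [6,20].

This case tests the method for the whole tower. Set $r=l+2$ and $k=2n+l+2$, so that $\Delta=2k+2$. Then $K/C_T=3/(16N^3)$, and

$$
\frac{\sqrt{\kappa_i+1}\;\kappa_i!}{\eta_i}=\frac{\sqrt{2(2k_i-1)}\;\Gamma(k_i)}{\Gamma(2k_i)},\qquad w_{n,l}\,\zeta=\frac{2(2k-1)}{3\pi}\,\frac{\Gamma(\frac{k-r+3}2)\Gamma(\frac{k+r+1}2)}{\Gamma(\frac{k-r+4}2)\Gamma(\frac{k+r+2}2)} .
$$

Equations (4.4) and (4.15) become

$$
\begin{aligned}
\lambda_{12}={}&\frac{\Gamma(k_1)\Gamma(k_2)\Gamma(r-1)\,\Gamma\big(k+1\pm(k_1-k_2)\big)\,\Gamma(k_1+k_2-k)\,\Gamma(k_1+k_2+k-1)}{\Gamma(2k)\Gamma(2k_1)\Gamma(2k_2)\,\Gamma(\frac{k_1+k_2-r}2)\,\Gamma\big(\frac{r\pm(k_1-k_2)}2\big)\,\Gamma(\frac{k_1+k_2+r-2}2)}\\
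&\times\frac1{2N^{3/2}}\sqrt{\frac{(2k-1)(2k_1-1)(2k_2-1)(r-1)\,\Gamma(\frac{k-r+3}2)\Gamma(\frac{k+r+1}2)}{\pi k(2k+1)\,\Gamma(\frac{k-r+4}2)\Gamma(\frac{k+r+2}2)}} .
\end{aligned}
$$

This is exactly equation (2.17) of [6], for all four labels. It was derived there by a different route, from the scalar fluctuations of eleven-dimensional supergravity.

## References

[1] L. Rastelli and X. Zhou, *Mellin amplitudes for $AdS_5\times S^5$*, arXiv:1608.06624.

[2] X. Zhou, *On Superconformal Four-Point Mellin Amplitudes in Dimension $d>2$*, arXiv:1712.02800.

[3] X. Zhou, *On Mellin Amplitudes in SCFTs with Eight Supercharges*, arXiv:1804.02397.

[4] L. F. Alday, C. Behan, P. Ferrero and X. Zhou, *Gluon Scattering in AdS from CFT*, arXiv:2103.15830.

[5] S. M. Chester, R. Mouland and J. van Muiden, *Extremal couplings, graviton exchange, and gluon scattering in AdS*, arXiv:2505.23948.

[6] S. M. Chester, R. Mouland, J. van Muiden and C. Virally, *Extremal couplings and gluon scattering in M-theory*, arXiv:2512.04057.

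[7] S. M. Chester, R. Mouland and C. Virally, *Reduced correlators and one-loop scattering in AdS*, arXiv:2611.37842.

[8] C. Bachas and J. Estes, *Spin-2 spectrum of defect theories*, arXiv:1103.2800.

[9] A. Passias and P. Richmond, *Perturbing $AdS_6\times_wS^4$: linearised equations and spin-2 spectrum*, arXiv:1804.09728.

[10] F. A. Dolan, L. Gallot and E. Sokatchev, *On four-point functions of 1/2-BPS operators in general dimensions*, hep-th/0405180.

[11] M. Woolley, *Reduced superblocks at next-to-next-to-extremality for all half-maximally supersymmetric CFTs*, arXiv:2604.08673.

[12] N. Seiberg, *Five dimensional SUSY field theories, non-trivial fixed points and string dynamics*, hep-th/9608111.

[13] A. Brandhuber and Y. Oz, *The D4-D8 brane system and five dimensional fixed points*, hep-th/9905148.

[14] C.-M. Chang, M. Fluder, Y.-H. Lin and Y. Wang, *Romans Supergravity from Five-Dimensional Holograms*, arXiv:1712.10313.

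[15] M. S. Costa, V. Gonçalves and J. Penedones, *Spinning AdS Propagators*, arXiv:1404.5625.

[16] M. S. Costa, V. Gonçalves and J. Penedones, *Conformal Regge theory*, arXiv:1209.4355.

[17] S. Cremonesi, G. Ferlito, A. Hanany and N. Mekareeya, *Coulomb Branch and The Moduli Space of Instantons*, arXiv:1408.6835.

[18] J. Penedones, *Writing CFT correlation functions as AdS scattering amplitudes*, arXiv:1011.1485.

[19] S. Ferrara and E. Sokatchev, *Universal properties of superconformal OPEs for 1/2 BPS operators in $3\le D\le6$*, hep-th/0110174.

[20] S. M. Chester, S. S. Pufu, Y. Wang and X. Yin, *Bootstrapping M-theory Orbifolds*, arXiv:2312.13112.
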